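\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf Spectral transfer in the local induction approximation\\ of superfluid turbulence.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local induction approximation (LIA) with viscosity and a smooth random force is considered. Nedoboiko argued that this equation has no transfer across the spectrum. We prove, without perturbation theory or closure, that at large Reynolds number it does transfer curvature to wave numbers growing as a power of that number. For a force with an exponentially decaying spectrum, no stretched exponential bounds the stationary flux uniformly in the viscosity. For a force spectrum $k^{-y}$ with large $y$, the flux reaches $K^{-C\sqrt y}$, while the injection above $K$ is only of order $K^{5-y}$. The transfer is produced near points where the tangent vector almost vanishes.
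\end{abstract}

\section{Introduction.}

Turbulence in superfluid helium is a tangle of quantized vortex lines. Since the work of Schwarz \cite{Schwarz}, the motion of these lines has often been computed in the local induction approximation. A basic question about this approximation is whether it carries an excitation from large scales to small ones.

For a loop driven by a Langevin force, two opposite answers have been given. Nemirovskii and Baltsevich \cite{NB} used the direct interaction approximation and found a state with a constant flux of curvature. Nedoboiko \cite{Ned} argued from the diagram series that the transfer vanishes exactly. As far as we know, no lower bound on the transfer has been proved for this equation.

The rigorous results nearby concern other problems. The unforced LIA in arclength is integrable \cite{Has}, and the growth at high frequencies found by Banica and Vega \cite{BV} occurs for lines with corners. Gussetti, Hofmanov\'a and Sy \cite{GH,GS} constructed and studied inviscid stationary states for a noise that preserves arclength. Kuksin \cite{Kuk} and Huang and Kuksin \cite{HK} bounded Sobolev norms from below by negative powers of the viscosity for a Schr\"odinger equation without dispersion. There the nonlinearity itself makes gradients grow, whereas the LIA conserves the integral of the squared gradient of the tangent vector.

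In this paper we prove that the transfer exists in the equation of \cite{Ned}. Let $R$ be the Reynolds number and $\Pi(K)$ the stationary flux of curvature through the wave number $K$; both are defined in Section 2. For every sufficiently large $R$ we obtain the following.
\begin{itemize}
\item Let the force amplitudes be $\exp(-\alpha k^\gamma)$, as for a force with Gaussian spatial correlations, and fix any $\eta\in(0,\gamma)$. Then $\Pi(K)\ge\exp(-K^\eta)$ at a wave number $K$ that is a positive power of $R$.
\item Let the force have the spectrum $k^{-y}$ of \cite{Ned}, with $y$ large. Then $\Pi(K)\ge K^{-C\sqrt y}$ at such a wave number, with an absolute constant $C$.
\end{itemize}
In both cases a fixed Sobolev norm, maximized over a unit time interval, has a second moment that diverges as $R\to\infty$.

The dynamical mechanism is degenerate dispersion: a wave running into a zero of the dispersion coefficient is compressed. It is known as a cause of ill-posedness of deterministic equations; see Ambrose, Simpson, Wright and Yang \cite{ASWY}, Jeong and Oh \cite{JO}, and \cite{Sign}. The new points are that the random force produces simple zeros at a rate controlled as $R\to\infty$, and that the compression takes place around any sufficiently smooth trajectory through such a zero. We borrow the backward heat kernel weight from Struwe's monotonicity formula \cite{Struwe}. The last step is a virial argument in the spirit of Glassey \cite{Glassey}.

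\section{Dynamical equations.}

The model of \cite{Ned} is
\begin{equation}\label{lia}
\partial_t s=\beta\, s'\times s''+\nu s''+f ,
\end{equation}
where $s(x,t)\in\mathbb R^3$ is a closed loop, $x\in\mathbb R/2\pi\mathbb Z$, and primes denote $x$-derivatives. The force $f$ is Gaussian, homogeneous, isotropic and white in time, with intensity $D$. As in \cite{Ned}, we study (\ref{lia}) as it stands, although the force and the viscosity do not preserve arclength.

Measure time in units of $1/\nu$ and put $s'=(D/\nu)^{1/2}u$. The tangent vector $u$ has zero mean and satisfies
\begin{equation}\label{eq}
du=(R\,u\times u''+u'')\,dt+dW,\qquad R=\beta D^{1/2}\nu^{-3/2},
\end{equation}
$$
W(t,x)=\sum_{k\ge1}b_k\big(\beta_k(t)\cos kx+\tilde\beta_k(t)\sin kx\big).
$$
Here $b_k\ge0$, and $\beta_k,\tilde\beta_k$ are independent standard Brownian motions in $\mathbb R^3$. The spectrum $Dk^{-y}$ of \cite{Ned} corresponds to $b_k^2=k^{2-y}$. We put
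$$
A_j=\sum_k k^{2j}b_k^2,\qquad A=A_0,
$$
and assume that $A>0$, $A_6<\infty$ and $R\ge1$. At any fixed $x$, the processes $W$ and $W'$ are independent Brownian motions whose components have variances $At$ and $A_1t$.

We write $\|u\|$ for the $L^2$ norm with the measure $dx/2\pi$, and $\|u\|_m=\|\partial_x^mu\|$. The projection on wave numbers above $K$ is $P_{>K}$. Positive constants $c,C$ may depend on the force and on $m$, but never on $R$ or on the other parameters introduced below.

The nonlinear term conserves $\|u\|_1^2$, which is the curvature integral of \cite{NB}. It also conserves $q=|u|^2$ at every point. Hence $R$ drops out of the It\^o formulas
\begin{align}
d\|u\|_1^2&=(3A_1-2\|u\|_2^2)\,dt+2\langle u',dW'\rangle,\label{en}\\
dq&=(2u\cdot u''+3A)\,dt+2u\cdot dW.\label{q}
\end{align}

For higher norms, write $u\times u''=(u\times u')'$ and integrate by parts. The term with the highest derivative cancels, and the Gagliardo--Nirenberg inequalities give
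$$
|\langle\partial^m(u\times u''),\partial^mu\rangle|
\le C\|u'\|_{L^\infty}\|u\|_m\|u\|_{m+1}
\le C\|u\|_1^{1+1/2m}\|u\|_{m+1}^{2-1/2m}.
$$
Thus, if $A_m<\infty$,
\begin{equation}\label{hm}
d\|u\|_m^2+\|u\|_{m+1}^2dt\le\big(CR^{4m}\|u\|_1^{4m+2}+3A_m\big)dt+2\langle\partial^mu,\partial^mdW\rangle .
\end{equation}
The difference $v$ of two solutions with the same noise obeys $\frac{d}{dt}\|v\|^2\le CR^2\|u'\|_{L^\infty}^2\|v\|^2$. With these estimates, the standard Galerkin and Krylov--Bogolyubov arguments apply; see \cite{KS}, and \cite{BGL} for an equation with the same quadratic term. They give a unique solution in $C_tH^6\cap L^2_tH^7$ for data in $H^6$, the strong Markov property, and a stationary measure. Our results hold for every stationary measure on $H^6$.

In a stationary state, the flux of curvature into wave numbers above $K$ is
$$
\Pi(K)=2R\,\E\langle P_{>K}u',(u\times u'')'\rangle .
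$$
It\^o's formula for $\|P_{>K}u\|_1^2$ shows that it equals dissipation minus injection:
\begin{equation}\label{flux}
\Pi=\D-\I,\qquad \D(K)=2\E\|P_{>K}u\|_2^2,\qquad \I(K)=3\sum_{k>K}k^2b_k^2 .
\end{equation}
The claim of \cite{Ned} is that $\Pi\equiv0$.

\begin{lemma}\label{l1}
For a stationary solution, $\E\|u\|_2^2=\frac32A_1$, and $\E\|u\|_{m+1}^2\le CR^{4m}$ if $A_m<\infty$. Moreover, for all $\lambda,K>0$,
\begin{align}
\Prob\Big(\sup_{t\le1}\|u\|_1\ge\lambda\Big)&\le Ce^{-c\lambda^2},\label{gauss}\\
\E\sup_{t\le1}\|P_{>K}u\|_5&\le CR^{13}\,\D(K)^{1/15}.\label{sup}
\end{align}
\end{lemma}

\begin{proof}
The martingale in (\ref{en}) has quadratic variation at most $C\|u\|_1^2dt\le C\|u\|_2^2dt$. So It\^o's formula bounds $\E\exp(c\|u\|_1^2)$, and the exponential martingale inequality gives (\ref{gauss}). The two moment statements follow by averaging (\ref{en}) and (\ref{hm}).

Interpolation between $H^2$ and $H^7$ gives $(\E\|P_{>K}u\|_5^2)^{1/2}\le CR^8\D^{1/5}$. Divide $[0,1]$ into $n$ equal intervals. Use this bound at their endpoints and equation (\ref{eq}) inside them, where $\|u\times u''\|_5\le C\|u\|_1\|u\|_7$. The left side of (\ref{sup}) is then at most
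$$
C\big(n^{1/2}R^8\D^{1/5}+n^{-1/2}R^{13}+n^{-1/4}\big).
$$
The last term comes from the fourth moments of the increments of $W$. Take $n=\lceil\D^{-4/15}\rceil$, or let $n\to\infty$ if $\D=0$.
\end{proof}

\section{Calculation of the transfer.}

From now on $R$ is large. Fix a wave number $\Lambda$ with
\begin{equation}\label{range}
\log\log R\le\Lambda\le R^{1/1000},
\end{equation}
and put
$$
N=\Lambda^5,\qquad k=\lceil N^{24}\rceil,\qquad K_*=R^{1/5},\qquad \ve=R^{-1/2},\qquad \sigma=b_k/R .
$$
Suppose that $b_k>0$. The states with little excitation at small scales form the open set
$$
\G=\big\{u\in H^6:\ \|u\|_1<\Lambda,\quad \|P_{>\Lambda}u\|_5<1,\quad \|P_{>K_*}u\|_5<\sigma\big\}.
$$
Bernstein's and Sobolev's inequalities show that on its closure
\begin{equation}\label{c4}
|\partial_x^ju|\le C\Lambda^{9/2}\le N,\qquad 0\le j\le4 .
\end{equation}

We shall show that the solution leaves $\G$ with a probability that is not too small. First the force makes $u$ small at a point. Then it brings $u$ very close to a simple zero. Near such a zero the solution cannot remain in $\G$.

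\subsection{Small values of the tangent vector.}

\begin{lemma}\label{l2}
For a stationary solution, $\Prob(|u(0)|\le r)\ge r^7$ for all $r\le r_0$, where $r_0$ does not depend on $R$.
\end{lemma}

Here and below, $u(0)$ denotes the value at $x=0$.

\begin{proof}
Put $\kappa=14A_1/A$ and $\vartheta=\kappa^{-1}-t$. Let $G$ be the Gaussian density on $\mathbb R$ with variance $2\vartheta$. Regard $u$ as a periodic function on $\mathbb R$ and define
$$
\bar q=\int G|u|^2dx,\qquad \bar u=\int Gu\,dx .
$$
Since $2u\cdot u''=q''-2|u'|^2$ and $\partial_tG=-G''$, equation (\ref{q}) gives
$$
d\bar q=\Big(3A-2\int G|u'|^2dx\Big)dt+2\int Gu\cdot dW\,dx .
$$
The Gaussian Poincar\'e inequality reads
$$
2\int G|u'|^2dx\ge(\bar q-|\bar u|^2)/\vartheta .
$$

The spatial covariance of the noise is $\Gamma(z)=\sum b_j^2\cos jz$, and $|\Gamma(z)-A|\le A_1z^2/2$. By the Cauchy--Schwarz inequality, the rate of quadratic variation of $\bar q$ therefore satisfies
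$$
4\iint G(x)G(x_1)\Gamma(x-x_1)\,u(x)\cdot u(x_1)\,dx\,dx_1\ge4A|\bar u|^2-14A_1\vartheta\bar q .
$$

Consider
$$
Z=\vartheta^{-3/2}\exp\big(-\tfrac32\kappa\vartheta-\lambda\bar q\big),\qquad \lambda=\frac{1+\kappa\vartheta}{2A\vartheta}.
$$
In the drift of $Z$, the term $-3A\lambda Z$ cancels the derivative of the prefactor. The drift divided by $Z$ is at least
$$
\bar q\Big(\frac{d\lambda}{d\vartheta}+\frac\lambda\vartheta-7A_1\vartheta\lambda^2\Big)+|\bar u|^2\Big(2A\lambda^2-\frac\lambda\vartheta\Big).
$$
Both brackets are nonnegative, because
$$
\frac{d\lambda}{d\vartheta}+\frac\lambda\vartheta=\frac{\kappa}{2A\vartheta},\qquad \frac1{2A\vartheta}\le\lambda\le\frac1{A\vartheta}.
$$
So $Z$ is a submartingale, bounded as long as $\vartheta$ stays away from zero. Its initial mean is at least $c$, by Jensen's inequality and Lemma \ref{l1}.

Hence $\E\exp(-\bar q/2A\vartheta)\ge c\vartheta^{3/2}$. For small $\vartheta$ this implies $\Prob(\bar q\le\vartheta^{1/2})\ge c\vartheta^{3/2}$. Finally,
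$$
|u(0)|\le\bar q^{\,1/2}+C\vartheta^{1/4}\|u\|_1 .
$$
Take $\vartheta=r^{4.4}$, and use (\ref{gauss}) to discard the event $\|u\|_1>r^{-1/20}$.
\end{proof}

\subsection{Approach to a simple zero.}

The fast nonlinear motion might flatten the zero as it forms. To exclude this we use only functions of $q$, on which that motion does not act. In the next three lemmas the solution starts from a given state $u_0\in\G$.

We shall twice use the following fact. Suppose that a process is stopped before it leaves $[0,L]$, and that its drift is at least $A$ until it is stopped. Then, from any stopping time, its expected remaining lifetime is at most $L/A$. By iteration,
\begin{equation}\label{life}
\text{the probability of surviving for a time $t$ is at most }Ce^{-ct/L}.
\end{equation}

\begin{lemma}\label{l3}
Let $|u_0(0)|\le N^{-2}$. With probability at least $cN^{-372}$, by time $N^{-2}$ the solution either leaves $\G$ or reaches a state with
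\begin{equation}\label{steep}
|u(0)|\le N^{-22},\qquad |u'(0)|^2\ge c_0N^{-9}.
\end{equation}
Here $c_0>0$ depends only on the force.
\end{lemma}

\begin{proof}
Let $\tau$ be the minimum of $N^{-2}$ and the exit time from $\G$. At $x=0$ put $X=u$, $V=u'$ and
$$
B_0=W+\int_0^{t\wedge\tau}u''\,dt,\qquad B_1=W'+\int_0^{t\wedge\tau}u'''\,dt .
$$
By Girsanov's theorem there is a measure $\Q$ under which $B_0,B_1$ are independent Brownian motions with variances $A,A_1$. By (\ref{c4}), its density has second moment at most $C$. Therefore
\begin{equation}\label{girs}
\Prob(E)\ge c\,\Q(E)^2\quad\text{for every event }E.
\end{equation}

Up to time $\tau$, equation (\ref{q}) and its $x$-derivative become
$$
d|X|^2=3A\,dt+2X\cdot dB_0,\qquad d(X\cdot V)=V\cdot dB_0+X\cdot dB_1 .
$$
Put $\rho=|X|$, $n=X/\rho$ and $\omega=n\cdot V$. Where $\rho>0$,
$$
d\rho=\frac A\rho\,dt+n\cdot dB_0,\qquad
d\omega=-\frac{A\omega}{\rho^2}\,dt+\frac{V-\omega n}\rho\cdot dB_0+n\cdot dB_1 .
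$$
The martingale parts of $\rho$ and $\omega$ are orthogonal. The drift of $\omega^2$ is at least $A_1-2A\omega^2/\rho^2$.

Put $r=N^{-2}$ and $r_1=N^{-22}$. Let $t_1$ be the first time at which $\rho=r$. Let $t_2$ be the first later time at which $\rho\in\{r_1,2r\}$. Both times are capped by $\tau$.

The generator of $\rho$ is $\mathcal M=\frac A2\partial_\rho^2+\frac A\rho\partial_\rho$, so that $\mathcal M\rho^{-d}=\frac A2d(d-1)\rho^{-d-2}$. Take a smooth bump $\chi$ supported in $(1/2,3/2)$, with $0\le\chi\le1$ and $\chi(1)=1$. Define
$$
f(\rho)=\Big(\frac{2r}\rho\Big)^9-\Big(\frac\rho{2r}\Big)^8,\qquad
h(\rho)=c_1r^2\Big[\chi\Big(\frac\rho r\Big)-\frac12\Big(\frac r\rho\Big)^{35/4}\Big].
$$
Then $f\ge0$ for $\rho\le2r$, and $\mathcal Mf=36A\rho^{-2}f$. Also $\frac12\cdot\frac{35}4\cdot\frac{31}4<34$, and $f\ge1$ on the support of $\chi(\rho/r)$. For a small constant $c_1$ it follows that
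$$
(\mathcal M-34A\rho^{-2})h\ge-A_1f\qquad(\rho\le2r).
$$
Consequently
$$
\Phi=\big(\omega^2f(\rho)+h(\rho)\big)\exp\Big(-34A\int_{t_1}^t\rho^{-2}dt\Big)
$$
is a bounded submartingale on $[t_1,t_2]$. It has the following properties.
\begin{itemize}
\item If $t_1<\tau$, it starts above $c_1r^2/2=cN^{-4}$.
\item It never exceeds $CN^2(r/r_1)^9=CN^{182}$.
\item It is negative at $\rho=2r$.
\item It is nonpositive at $\rho=r_1$ unless $\omega^2\ge2^{-10}c_1r^2(r_1/r)^{1/4}=c_0N^{-9}$.
\end{itemize}
By optional stopping, with $\Q$-probability at least $cN^{-186}$ either $t_2=\tau$ or (\ref{steep}) holds at $t_2$. By (\ref{life}) applied to $|X|^2$, the event $t_2=N^{-2}$ has $\Q$-probability at most $Ce^{-cN^2}$. Remove this event and apply (\ref{girs}).
\end{proof}

From here we follow the minimum of $|u|$ instead of a fixed point. The distance from the origin to a straight line in Brownian motion is a two-dimensional Bessel process, so the remaining approach costs only a logarithm.

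\begin{lemma}\label{l4}
Let $u_0$ satisfy (\ref{steep}). With probability at least $c/\log R$, by time $N^{-42}$ the solution either leaves $\G$ or reaches a state in which, at some point $\xi$,
\begin{equation}\label{zero}
|u(\xi)|\le\ve,\qquad |u'(\xi)|\ge N^{-5}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=q''/2=|u'|^2+u\cdot u''$. Initially $Y(0)\ge cN^{-9}$ and $q(0)\le N^{-44}$. Stop the process when it leaves $\G$, when $t=N^{-42}$, when $Y(0)$ falls to $3N^{-10}$, or when $q(0)$ rises to $N^{-40}$.

By (\ref{q}) and (\ref{c4}), the drift of $Y(0)$ and its rate of quadratic variation are $O(N^2)$. For $q(0)$ they are $O(1)$ and $O(N^{-40})$. The exponential martingale inequality shows that the last two ways of stopping have probability at most $Ce^{-cN^2}$.

Until the stop, $|Y'|\le4N^2$. Hence $Y\ge2N^{-10}$ on $J=[-N^{-13},N^{-13}]$, and $q$ has a unique minimizer $\xi$ in $J$. Convexity gives $2N^{-10}\xi^2\le q(0)$, so $\xi$ is an interior point. By the implicit function theorem, $\varrho^2=q(\xi)$ is a $C^2$ functional of $u\in H^5$. Half of its second variation in a direction $\phi$ is
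$$
|\phi|^2-(u'\cdot\phi+u\cdot\phi')^2/Y,
$$
evaluated at $\xi$. It\^o's formula gives, with all quantities taken at $\xi$,
$$
d\varrho^2=\Big(3A-\frac{A|u'|^2+A_1\varrho^2}{Y}+2u\cdot u''\Big)dt+2u\cdot dW .
$$
Since $|u'|^2=Y+O(N\varrho)$, the drift is $2A+O(N^{11}\varrho)$. Thus
$$
d\varrho=\Big(\frac A{2\varrho}+O(N^{11})\Big)dt+dB,
$$
where $B$ is a scalar Brownian motion with variance $A$.

Stop also when $\varrho\le\ve$ or $\varrho=3N^{-22}$. In the first case (\ref{zero}) holds, so we may assume that $\varrho>\ve$ initially. For a large constant $C_1$,
$$
\Psi=\log(3N^{-22}/\varrho)+C_1N^{11}\varrho
$$
is a submartingale up to the stop. It starts above $1$, never exceeds $\log R$, and is below $1/2$ at $\varrho=3N^{-22}$. So with probability at least $1/(2\log R)$ the stop has another cause.

By (\ref{life}) applied to $\varrho^2$, the time $N^{-42}$ is reached with probability at most $Ce^{-cN^2}$. By (\ref{range}), $e^{-cN^2}\ll1/\log R$. The causes that remain are exit from $\G$ and (\ref{zero}).
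\end{proof}

\subsection{Waves near a simple zero.}

Near a simple zero, a transverse wave has frequency proportional to $xk^2$. Along a ray $\dot k$ is proportional to $k^2$, so the wave number becomes infinite in finite time. We now prove a version of this for the full equation.

\begin{lemma}\label{l5}
Let $u_0$ satisfy (\ref{zero}). Then the solution leaves $\G$ by time $1/R$ with probability at least $c$.
\end{lemma}

\begin{proof}
By translation invariance take $\xi=0$. In this proof time is measured in units of $1/R$. With $w(t)=W(t/R)$ the equation is
$$
u_t=u\times u''+\ve^2u''+w_t .
$$

{\it A second solution.} Put $e_0=u_0'(0)/|u_0'(0)|$. Choose orthonormal vectors $e_1,e_2$ with $e_2\times e_1=e_0$, and let
$$
\phi=k^{-1}(e_1\sin kx-e_2\cos kx).
$$
Let $\tilde u$ start from $u_0$ and be driven by $w+\sigma\min(t/\ve^2,1)\phi$. In the original time, this moves two Brownian coordinates by $1/(kR)$ during a time $R^{-2}$. The squared Cameron--Martin norm of the shift is $2/k^2$. Therefore
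$$
\Prob(\tilde u\text{ leaves }\G)\le C\,\Prob(u\text{ leaves }\G)^{1/2},
$$
where both events refer to $0\le t\le1$.

With probability at least $1/2$ we have $\|w(t)\|_{C^4}\le N\ve$ for all $t\le1$. It is enough to show that, on this event, $u$ and $\tilde u$ cannot both stay in $\G$ up to the time $T=N^{-8}$. Suppose that they do.

The normalized difference $v=(\tilde u-u)/\sigma$ vanishes initially and solves
\begin{equation}\label{v}
v_t=u\times v''+v\times\tilde u''+\ve^2v''+\ve^{-2}1_{\{t<\ve^2\}}\phi .
\end{equation}
We have $\langle v'',u\times v''\rangle=0$ and
$$
|\langle v'',v\times\tilde u''\rangle|=|\langle v',v\times\tilde u'''\rangle|\le N\|v\|_1^2 .
$$
Since $\|\phi\|_1=1$, this gives $\|v\|_1\le e^{NT}\le2$. The definition of $\G$ gives $\|P_{>K_*}v\|_5\le2$. Hence
\begin{equation}\label{vj}
\|v\|_j\le4K_*^{j-1},\qquad 1\le j\le5 .
\end{equation}
Integrating (\ref{v}) over $[0,\ve^2]$, we find
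\begin{equation}\label{kick}
\|v(\ve^2)-\phi\|_2\le C\ve^2NK_*^3\le R^{-1/3}.
\end{equation}

{\it The equation near the zero.} The field $U=u-w$ is differentiable in time, with $U_t=u\times u''+\ve^2u''$. Since $U\cdot(u\times u'')=-w\cdot(u\times u'')$, the modulus of $U$ changes at a rate at most $2N^2\ve$. So $|U|\le2\ve$ at $x=0$ for $t\le T$.

On $|x|\le\ell=N^{-8}$ write
$$
u=xa+u_\flat,\qquad a(x,t)=\int_0^1U'(\theta x,t)\,d\theta,\qquad u_\flat=U(0,t)+w(x,t).
$$
By (\ref{c4}),
\begin{equation}\label{a}
|a|+|a'|+|a''|\le CN,\qquad |a_t|+|a_t'|\le CN^2,\qquad |u_\flat|+|u_\flat'|\le CN\ve .
\end{equation}
Also $|a-u_0'(0)|\le N\ell+CN^2T\le CN^{-6}$. Therefore $|a|\ge a\cdot e_0\ge N^{-6}$.

Put $z=v'$ and $p=a\times z'$. For $t>\ve^2$, equation (\ref{v}) gives
\begin{equation}\label{z}
z_t=(xp)'+F,\qquad F=(u_\flat\times z')'+(v\times\tilde u'')'+\ve^2z'' .
\end{equation}
On $[-\ell,\ell]$, the $L^2$ norm of $z$ is at most $C$. That of $F$ is at most $CN$, by (\ref{vj}) and $\ve K_*^2\le1$.

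{\it The virial inequality.} Let $\chi$ be a standard even cutoff at scale $\ell$. It is supported in $(-\ell,\ell)$, equals one on $[-\ell/2,\ell/2]$, and is nonincreasing in $|x|$. Put
$$
\psi=\chi^4,\qquad g=\psi a,\qquad n=a/|a|,\qquad \zeta=a'\times n,
$$
and define a symmetric matrix $S$ by $Sz=\psi[(n\cdot z)\zeta+(\zeta\cdot z)n]$. From (\ref{a}),
$$
|n'|\le CN^7,\qquad |n_t|\le CN^8,\qquad |S|\le CN\chi^2,
$$
$$
|g'|+|x||g''|+|S'|+|S_t|\le CN^9\chi^2 .
$$
All integrals below are over $[-\ell,\ell]$. Define
$$
M=\int\psi\,z\cdot p-\frac12\int z\cdot Sz,\qquad H^2=\int\psi|p|^2 .
$$
Then $|M|\le C(H+N)$. One integration by parts gives
$$
\dot M=\int z_t\cdot Lz+\int\psi\,z\cdot(a_t\times z')-\frac12\int z\cdot S_tz,
$$
where $Lz=2\psi p+g'\times z-Sz$.

We first insert the main term $(xp)'$ of (\ref{z}). It gives
$$
\int(xp)'\cdot2\psi p=\int(\psi-x\psi')|p|^2 .
$$
Write $z'=(n\cdot z')n+z'_\perp$, so that $|z'_\perp|=|p|/|a|$. Since $p\cdot n=0$,
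$$
p\cdot(g'\times z'-Sz')=\psi'|p|^2+\psi\,p\cdot(a'\times z'_\perp).
$$
The matrix $S$ was chosen to cancel the component of $z'$ along $n$ in this identity. Another integration by parts now yields
$$
\int(xp)'\cdot Lz=\int(\psi-2x\psi')|p|^2-\int x\psi\,p\cdot(a'\times z'_\perp)-\int xp\cdot(g''\times z-S'z).
$$
Here $x\psi'\le0$ and $|x||a'|/|a|\le C/N$. So this expression is at least $\frac34H^2-CN^9H$.

The term with $F$ is bounded by $CN(H+N^9)$, and the term with $S_t$ by $CN^9$. In the term with $a_t$, the component $z'_\perp$ contributes at most $CN^8H$. With $d=\psi\,a_t\times n$, the other component contributes
$$
\int(n\cdot z')(d\cdot z)=-\int(n\cdot z)(d\cdot z')+O(N^{10}).
$$
Since $d\cdot n=0$, the last integral involves only $z'_\perp$, and it too is at most $CN^8H$. Altogether,
\begin{equation}\label{vir}
\dot M\ge\tfrac12H^2-CN^{18}.
\end{equation}

{\it Contradiction.} For $z=\phi'$ we have $z\cdot p=k\,a\cdot e_0\ge kN^{-6}$. By (\ref{kick}) and (\ref{vj}), replacing $\phi$ by $v(\ve^2)$ changes $M$ by at most $CNR^{-1/3}K_*\le1$. Hence
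$$
M(\ve^2)\ge kN^{-6}\ell-CN\ge\tfrac12N^{10}.
$$
While $M\ge\frac12N^{10}$ we have $H\ge cM$, and (\ref{vir}) gives $\dot M\ge cM^2$. Thus $M$ becomes infinite before the time $\ve^2+CN^{-10}<T$. But (\ref{vj}) gives $|M|\le CNK_*$ up to time $T$.
\end{proof}

\subsection{Lower bounds on the flux.}

Take a stationary solution. Apply Lemma \ref{l2} with $r=N^{-2}$, and then Lemmas \ref{l3}, \ref{l4} and \ref{l5} in turn, using the strong Markov property. The total time needed is less than one. The solution is therefore outside $\G$ at some time in $[0,1]$ with probability at least
$$
cN^{-386}/\log R=c\Lambda^{-1930}/\log R .
$$
By (\ref{gauss}) and (\ref{range}), violation of the condition $\|u\|_1<\Lambda$ accounts for a negligible part of this probability. We arrive at
\begin{equation}\label{exit}
\Prob\Big(\sup_{t\le1}\|P_{>\Lambda}u\|_5\ge1\ \ \text{or}\ \ \sup_{t\le1}\|P_{>K_*}u\|_5\ge\frac{b_k}R\Big)\ge\frac{\Lambda^{-1950}}{\log R}.
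\end{equation}

\begin{theorem}
Let $A>0$ and $A_6<\infty$. There is $R_0$, depending only on the force, with the following property. Let $R\ge R_0$, let $\Lambda$ satisfy (\ref{range}), and put $k=\lceil\Lambda^{120}\rceil$. Then every stationary solution of (\ref{eq}) satisfies
\begin{equation}\label{main}
\D(\Lambda)\ge R^{-255}\qquad\text{or}\qquad \D(R^{1/5})\ge b_k^{15}R^{-255}.
\end{equation}
If moreover $b_k\ge R^{-2}$, then for every $m\ge21$
\begin{equation}\label{burst}
\E\sup_{t\le1}\|u\|_m^2\ge\Lambda^{2m-1960}/\log R .
\end{equation}
\end{theorem}

\begin{proof}
If $b_k=0$ there is nothing to prove. Otherwise the right side of (\ref{exit}) exceeds $2R^{-2}$, so one of the two events has probability at least $R^{-2}$. Markov's inequality and (\ref{sup}) give $\D(\Lambda)^{1/15}\ge R^{-16}$ or $\D(K_*)^{1/15}\ge b_kR^{-17}$. This proves (\ref{main}).

If $b_k\ge R^{-2}$ and $m\ge21$, then $K_*^{m-5}b_k/R\ge\Lambda^{m-5}$. Either event in (\ref{exit}) therefore implies $\sup_{t\le1}\|u\|_m\ge\Lambda^{m-5}$. This proves (\ref{burst}).
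\end{proof}

\begin{corollary}
The following statements hold for all sufficiently large $R$ and every stationary solution.

(a) Let $b_k=\exp(-\alpha k^\gamma)$ with $\alpha,\gamma>0$. Fix $0<\eta<\gamma$ and put $\delta=\min\{10^{-3},\eta/(1200\gamma)\}$. Then
$$
\Pi(K)\ge\exp(-K^\eta)\qquad\text{for }K=R^\delta\ \text{ or }\ K=R^{1/5}.
$$
For each $m>980+60\gamma$,
$$
\E\sup_{t\le1}\|u\|_m^2\ge c\,(\log R)^{(m-980)/(60\gamma)-1}\longrightarrow\infty .
$$

(b) Let $b_k^2=k^{2-y}$. If $1000<m<(y-3)/2$, then
$$
\E\sup_{t\le1}\|u\|_m^2\ge R^{(m-1000)/(30y)} .
$$
If $y\ge2\cdot10^6$, then
$$
\Pi(K)\ge K^{-1200\sqrt y}\qquad\text{for }K=R^{1/(4\sqrt y)}\ \text{ or }\ K=R^{1/5}.
$$
In that case, for integers $m$ with $601\sqrt y\le m<(y-1)/2$, the stationary moments satisfy
$$
R^{1/4}\le\E\|u\|_m^2\le CR^{4(m-1)} .
$$
\end{corollary}

\begin{proof}
(a) Take $\Lambda=R^\delta$. Then $k^\gamma\le CK_*^{\eta/2}$. Either alternative in (\ref{main}) gives $\D(K)\ge2\exp(-K^\eta)$ at the corresponding $K$. Since $\eta<\gamma$, we have $\I(K)\le\exp(-K^\eta)$, and (\ref{flux}) gives the flux bound. For the second statement, choose $\Lambda$ by $\alpha(2\Lambda^{120})^\gamma=\log R$ and use (\ref{burst}).

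(b) The first statement is (\ref{burst}) with $\Lambda=R^{1/(60y)}$, for which $b_k\ge c/R$. For the second, take $\Lambda=R^{1/(4\sqrt y)}$. Then
$$
R^{-255}=\Lambda^{-1020\sqrt y},\qquad b_k^{15}R^{-255}\ge cK_*^{-1125\sqrt y-1275}.
$$
So $\D(K)\ge2K^{-1200\sqrt y}$ at one of the two wave numbers. On the other hand, $\I(K)\le CK^{5-y}\le K^{-1200\sqrt y}$. Finally, $\E\|u\|_m^2\ge\frac12K^{2m-4}\D(K)\ge K^{\sqrt y}\ge R^{1/4}$. The upper bound is in Lemma \ref{l1}.
\end{proof}

\section{Discussion and conclusions.}

The randomly forced LIA does transfer curvature to small scales. At the wave number found in the Corollary, the direct injection $\I(K)$ is negligible compared with the flux. Almost all the curvature dissipated beyond that wave number has been brought there by the nonlinearity. Without transfer, the moments $\E\|u\|_m^2$ would not depend on $R$; in case (b) they grow as a power of $R$.

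It is worth locating the gap in the argument of \cite{Ned}. The statement that $\langle s^\alpha s^\beta\rangle=0$ for $\alpha\ne\beta$ expresses isotropy, and it appears also in \cite{NB}. The flux, however, is a third moment built from a triple product. It is invariant under rotations, so isotropy does not make it vanish. When high harmonics are eliminated, the average must be taken with the low harmonics held fixed, and these break the isotropy.

Some condition on the force is necessary. If only one $b_k$ is nonzero, the stationary solution of the linear equation has $u''=-k^2u$. It then solves (\ref{eq}) for every $R$, with $\Pi\equiv0$. In this case the conclusion of \cite{Ned} is correct. Other forces with finitely many harmonics are not covered by our proof.

Our result is weaker than the cascade proposed in \cite{NB}. We have not shown that the flux stays of order one through an inertial interval, and we obtain the flux bound only at one of two specified wave numbers. The numerical exponents were chosen to keep the proof short. They are very large, so the statements are asymptotic and do not cover power laws with moderate $y$.

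Finally, the mechanism requires $|s'|$ to become small somewhere. This is possible in (\ref{lia}) because the force changes the parametrization, and it is impossible when arclength is maintained. The Langevin equation (\ref{lia}) and the integrable LIA should therefore be kept apart when their spectra are compared with those of a real vortex tangle.

\end{document}
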